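\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ps}{(\mathbf{P}_\sigma)}

\begin{document}
\title[Uniqueness of bimerons]{Uniqueness and non-degeneracy of bimerons in easy-plane chiral magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bimerons of a planar easy-plane ferromagnet with weak Dzyaloshinskii--Moriya interaction. Modulo symmetries, there is exactly one bimeron of degree $-1$ and energy at most $4\pi$ for each distinct singular value of the interaction tensor, which may be any invertible matrix. These solutions are non-degenerate, and we compute their Morse index. In particular, the minimizer constructed by Deng, Ignat and Lamy is unique and has a mirror symmetry. The argument compares the Pohozaev identities of two concentrating solutions.
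\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the Landau--Lifshitz system
\[
-\Delta m+2\sigma\big(-D\nabla m_3,\;D:\nabla m'\big)+2m_3e_3=\Lambda_m\,m\quad\text{in }\R^2
\tag*{$\ps$}
\]
for maps $m=(m',m_3):\R^2\to\Sp$. Here $\sigma>0$ is small, $D$ is a fixed invertible real $2\times2$ matrix, $(\nabla m')_{ij}=\partial_jm_i$, $X:Y=\sum X_{ij}Y_{ij}$, and $\Lambda_m$ is the multiplier of the constraint $|m|=1$. It is the Euler--Lagrange equation of
\[
E_\sigma(m)=\int_{\R^2}\Big(\frac12|\nabla m|^2+2\sigma\,m_3\,D:\nabla m'+m_3^2\Big)dx,
\]
which we consider on
\[
\cW=\big\{m\in H^1_{\rm loc}(\R^2;\Sp):\ \nabla m\in L^2,\ m_3\in L^2,\ \deg m=-1\big\}.
\]
The degree $\deg m=\frac1{4\pi}\int m\cdot\partial_1m\times\partial_2m$ is an integer \cite{BN}. The substitution $m\mapsto-m$ takes care of degree $+1$.

\medskip

The three terms of $E_\sigma$ are the exchange energy, the Dzyaloshinskii--Moriya interaction and an easy-plane anisotropy. The second term stabilizes topological solitons \cite{BY}. When the ground state is perpendicular to the plane, these solitons are called skyrmions. Their existence, asymptotics and stability are studied in \cite{BMS,DM,LM,Mel}, and uniqueness of the minimizer has recently been proved for several such models \cite{DMSS,Duan,IMRS,Li}. In an easy-plane magnet the soliton is instead a bound pair of a vortex and an antivortex, called a bimeron \cite{BLK,Gob}. Its mathematical theory in the whole plane begins with \cite{DIL}.

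\medskip

We determine all bimerons below the energy $4\pi$, which is the least exchange energy in $\cW$ \cite{BP} and the level at which a soliton can shrink to a point.

\begin{definition}
A \emph{bimeron} is a weak solution $m\in\cW$ of $\ps$ which has a limit $m_\infty$ as $|x|\to\infty$ and satisfies $E_\sigma(m)\le4\pi$.
\end{definition}

Some notation is needed for the statements. Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $R_\theta=e^{\theta J}$. We also write $R_\theta$ for the rotation of $\R^3$ about $e_3$. For $g=(y,\rho,\theta,\alpha)\in\R^2\times(0,\infty)\times\R\times\R$ put
\begin{equation}\label{action}
(g\cdot m)(x)=R_\theta^T\,m(y+\rho R_\alpha x).
\end{equation}
The transformations with $\rho=1$ and $R_\theta^TDR_\alpha=D$ preserve $E_\sigma$ and form a group $G_D$. Let $d_1\ge d_2>0$ be the singular values of $D$. If $d_1=d_2$, then $G_D$ is generated by the translations and a circle of rotations. This case contains the bulk interaction $D=J$ and the interfacial interaction $D=I$. If $d_1>d_2$, only the translations and the half-turn $\theta=\alpha=\pi$ remain. The reference profile is the harmonic map of degree $-1$
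\[
\Psi(x)=\frac{(|x|^2-1,\;2x_1,\;2x_2)}{1+|x|^2}.
\]
In our units the result of Deng, Ignat and Lamy gives the following.

\medskip
\noindent\textbf{Theorem A} (\cite{DIL})\textbf{.} \emph{Let $D=J$. For small $\sigma$ the infimum of $E_\sigma$ on $\cW$ is attained and equals $4\pi-(\pi+o(1))\sigma^2/|\log\sigma|$. For every minimizer $m$ there is $g$, with $\rho=(\frac12+o(1))\sigma/|\log\sigma|$, such that $\|\nabla(g\cdot m-\Psi)\|_{L^2}=o(1)$.}
\medskip

Theorem A does not decide whether the minimizer is unique or isolated modulo $G_D$, nor whether there are other solutions of low energy. We answer these questions, for every invertible $D$.

\begin{theorem}\label{th1}
There is $\sigma_0=\sigma_0(D)>0$ such that, for $0<\sigma<\sigma_0$, the bimerons form exactly one $G_D$-orbit if $d_1=d_2$, and exactly two if $d_1>d_2$. More precisely, to each $d\in\{d_1,d_2\}$ there corresponds one orbit $\cM_d$, on which, as $\sigma\to0$,
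\[
|D^Tm_\infty'|=d+o(1),\qquad E_\sigma(m)=4\pi-\big(\pi d^2+o(1)\big)\frac{\sigma^2}{|\log\sigma|}.
\]
The infimum of $E_\sigma$ on $\cW$ is attained, and the set of minimizers is $\cM_{d_1}$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\sigma$ be small and let $m$ be a bimeron. Consider the second variation of $E_\sigma$ at $m$ on the fields $\zeta$ with $\zeta\cdot m=0$, $\nabla\zeta\in L^2$ and $\zeta_3\in L^2$. Its kernel is the tangent space to the $G_D$-orbit of $m$, of dimension $3$ if $d_1=d_2$ and $2$ if $d_1>d_2$. Its Morse index is $0$ on $\cM_{d_1}$. If $d_1>d_2$, it is $1$ on $\cM_{d_2}$.
\end{theorem}

\begin{corollary}\label{cor}
For small $\sigma$, every $m\in\cM_d$ is invariant under the reflection of $\R^2$ in a line, combined with the reflection of $\Sp$ in the plane spanned by $m_\infty$ and $e_3$. Moreover $m'$ has exactly two zeros, a vortex where $m_3=-1$ and an antivortex where $m_3=1$. Both lie on that line, at distance $(d+o(1))\sigma/|\log\sigma|$ from each other.
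\end{corollary}

The uniqueness theorems for skyrmions quoted above identify the minimizer with an axisymmetric map. In \cite{Duan}, for instance, a calibration is built from its radial profile. No axisymmetric map of nonzero degree has finite easy-plane energy \cite{DIL}, so there is no such candidate here. Note also that Theorem \ref{th1} covers solutions which are not minimizers.

\begin{remark}
We prove nothing for large $\sigma$, for singular $D$, or above the level $4\pi$. The existence of a limit at infinity is proved for minimizers. For other solutions it is part of the definition.
\end{remark}

The method comes from the local uniqueness theory of bubbling solutions of mean field equations, in the form given by Bartolucci, Jevnikar, Lee and Yang \cite{BJLY}, which builds on \cite{BJLY1,LY}. There, the normalized difference of two bubbling solutions is governed by the kernel of the linearized limit equation. Its component along the dilation is shown to vanish by subtracting the Pohozaev identities of the two solutions, provided that a certain coefficient is not zero.

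In our problem the bubble is $\Psi$ and the kernel has dimension six. Five directions come from \eqref{action}. Those which are not symmetries are removed by three Pohozaev identities, and the non-vanishing coefficient is the divergent integral $\int\Psi_3^2$, cut off at $|x|=1/\rho$. The sixth direction tilts $\Psi(\infty)$ out of the easy plane. As observed in \cite{BMS,DIL}, it costs only $1/|\log\rho|$, so we measure differences in a norm which confines this loss to the core. A further difficulty is that the phase of $m'$ has no mass term. Differences of solutions therefore need not be square integrable, and we need a decay estimate which is uniform in $\sigma$.

Section \ref{sec:prelim} places a solution near $\Psi$, and Section \ref{sec:away} proves the decay estimate. Section \ref{sec:diff} bounds the difference of two solutions. Theorem \ref{th1} and Corollary \ref{cor} are proved in Section \ref{sec:poh}, and Theorem \ref{th2} in Section \ref{sec:nondeg}.

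\section{Preliminary estimates on concentrating solutions}\label{sec:prelim}

From now on $\sigma$ is as small as needed. The constants in $\lesssim$ and $O(\cdot)$ depend only on $D$. So does $c>0$, which may change from line to line. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $f_U$ for the mean of $f$ on $U$, and $U_R=\{R<|x|<2R\}$. Set
\[
w=|\nabla\Psi|^2=\frac8{(1+|x|^2)^2},\qquad\langle u,v\rangle=\int w\,u\cdot v,\qquad\|u\|^2=\|\nabla u\|_2^2+\langle u,u\rangle .
\]
Under stereographic projection $\|\cdot\|$ is equivalent to the norm of $H^1(\Sp)$. Let $\cH$ be the Hilbert space of all $u:\R^2\to\R^3$ with $\|u\|+\|u_3\|_2<\infty$.

If $\Omega$ is a disc or an annulus $U_R$, and $U\subset\Omega$, the inequalities of Trudinger and Jensen give
\begin{equation}\label{mean}
|f_U-f_\Omega|^2\lesssim\log\frac{2|\Omega|}{|U|}\int_\Omega|\nabla f|^2 .
\end{equation}
Hence the mean of $f$ over $B_R$ with $R\ge1$, or over a unit square or disc contained in $B_R$, is $O(\sqrt{\log(2+R)}\,\|f\|)$. Split $\R^2$ into unit squares $Q$ and bound $f-f_Q$ in $L^4(Q)$ by the Sobolev--Poincar\'e inequality. This yields
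\begin{equation}\label{hardy}
\int|V||f|^2\lesssim[V]\,\|f\|^2,\qquad[V]:=\|V\|_2+\int|V|\log(2+|x|).
\end{equation}

We use three known results.

\smallskip
\noindent\textbf{(K1)} \emph{Rigidity} \cite[Theorem 2.4]{BMS}. If $m:\R^2\to\Sp$ has $\nabla m\in L^2$ and degree $-1$, there are $S\in SO(3)$, $y\in\R^2$ and $\rho>0$ with
\[
\big\|\nabla\big(m(y+\rho\,\cdot)-S\Psi\big)\big\|_2^2\lesssim\|\nabla m\|_2^2-8\pi.
\]

\noindent\textbf{(K2)} \emph{Spectral gap} \cite{BMS,Smith}. The Jacobi fields of $\Psi$ are spanned by
\[
Z_0=x\cdot\nabla\Psi,\quad Z_1=\partial_1\Psi,\quad Z_2=\partial_2\Psi,\quad Z_3=Jx\cdot\nabla\Psi,\quad Z_4=e_3\times\Psi,\quad Z_5=e_2\times\Psi .
\]
If $\|\eta\|<\infty$ and $\eta\cdot\Psi=0$, there is a Jacobi field $Z$ with $\|\nabla\eta\|_2^2-\langle\eta,\eta\rangle\ge c\|\eta-Z\|^2$.

\smallskip
\noindent\textbf{(K3)} \emph{Regularity.} There is $\varepsilon_0>0$ with the following property. Let $m\in H^1(B_{2r};\Sp)$ solve $\Delta m+|\nabla m|^2m=\tau$ weakly, and let $\varepsilon:=\|\nabla m\|_{L^2(B_{2r})}+r\|\tau\|_{L^2(B_{2r})}\le\varepsilon_0$. Then $r\|\nabla^2m\|_{L^2(B_r)}\lesssim\varepsilon$. This is the $W^{2,4/3}$ estimate of \cite[Theorem 1.1]{ST}, followed by the $L^2$ estimate for the Laplacian.

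\smallskip
We put $P(u)^2=\sum_{j=0}^4\langle u,Z_j\rangle^2$. The field $Z_5$ is left out of this sum. It is the only $Z_j$ whose third component does not vanish at infinity.

\medskip

Next we rescale. Define
\[
A(m)=\int m_3^2,\qquad T(m)=\int m_3\nabla m',\qquad\Gamma(u,v)=\int\big(u_3\nabla v'+v_3\nabla u'\big).
\]
Thus $T$ and $\Gamma$ are matrices, and $\Gamma(m,m)=2T(m)$. For $g$ as in \eqref{action},
\begin{equation}\label{transf}
A(g\cdot m)=\rho^{-2}A(m),\qquad T(g\cdot m)=\rho^{-1}R_\theta^T\,T(m)R_\alpha .
\end{equation}
So $E_\sigma(m)=E_{\rho,X}(g\cdot m)$, where $X=R_\theta^TDR_\alpha$, $E_{\rho,X}(u)=\frac12\cB(u,u)$ and
\[
\cB(u,v)=\int\nabla u:\nabla v+2\sigma\rho\,X:\Gamma(u,v)+2\rho^2\int u_3v_3 .
\]

Let $\cO$ be the set of all matrices $R_\theta^TDR_\alpha$. The numbers
\[
p=X_{11}+X_{22}+i(X_{21}-X_{12}),\qquad q=X_{11}-X_{22}+i(X_{12}+X_{21})
\]
are multiplied by $e^{i(\alpha-\theta)}$ and $e^{-i(\alpha+\theta)}$ when $X$ is replaced by $R_\theta^TXR_\alpha$. Hence $\cO$ is obtained by fixing $|p|$ and $|q|$. Its anti-diagonal elements are $\pm X_d$, where
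\[
X_d=\begin{pmatrix}0&-d\\d'&0\end{pmatrix},\qquad d\in\{d_1,d_2\},\qquad d'=\frac{\det D}{d}.
\]
Near these points $\operatorname{Im}p$ and $\operatorname{Im}q$ are Lipschitz functions of $\operatorname{Re}p$ and $\operatorname{Re}q$. Therefore every $X\in\cO$ is within $O(|X_{11}|+|X_{22}|)$ of some $\pm X_d$, and
\begin{equation}\label{orbit}
|X-\tilde X|\lesssim|X_{11}-\tilde X_{11}|+|X_{22}-\tilde X_{22}|\quad\text{for $X,\tilde X\in\cO$ near the same }X_d .
\end{equation}

A map $m\in\cW$ is a weak solution, or critical point of $E_{\rho,X}$, if $\cB(m,v)=0$ for all bounded, compactly supported $v\in\cH$ with $v\cdot m=0$. There are cut-off functions $\chi_n\to1$ with $\|\nabla\chi_n\|_2\to0$, so the condition on the support can be dropped. Writing $v=(v-(v\cdot m)m)+(v\cdot m)m$, we get
\begin{equation}\label{weak}
\cB(m,v)=\Lambda_m[m\cdot v]\qquad\text{for all bounded }v\in\cH,
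\end{equation}
where
\[
\Lambda_m[f]=\int\big(|\nabla m|^2+4\sigma\rho\,m_3X:\nabla m'+2\rho^2m_3^2\big)f+2\sigma\rho\int m_3\,m'\cdot X\nabla f .
\]

\begin{lemma}\label{lem:poh}
A critical point $m\in\cW$ of $E_{\rho,X}$ belongs to $H^2_{\rm loc}$ and satisfies
\begin{gather}
\rho A(m)+\sigma X:T(m)=0,\label{P1}\\
(JX):T(m)=(XJ):T(m)=0.\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
The tension $\tau=\Delta m+|\nabla m|^2m$ obeys
\begin{equation}\label{tension}
|\tau|\lesssim\sigma\rho|\nabla m|+\rho^2|m_3|,
\end{equation}
so (K3) applies on small discs. We may then multiply the equation by $Y\cdot\nabla m$, with $Y\in C^\infty_c(\R^2;\R^2)$. If $\mathsf e$ is the density of $E_{\rho,X}$, the result is
\[
\int\sum_{j,k}\Big(\partial_jm\cdot\partial_km+2\sigma\rho\,m_3\sum_iX_{ij}\partial_km_i\Big)\partial_jY_k=\int\mathsf e\,\operatorname{div}Y .
\]
Take $Y=\chi(x/R)\,x$ and $Y=\chi(x/R)\,Jx$, where $\chi$ is a cut-off, and let $R\to\infty$. Dominated convergence gives \eqref{P1} and $(XJ):T=0$. The remaining identity is $\cB(m,e_3\times m)=0$.
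\end{proof}

The next lemma does not use the equation. Its first steps follow \cite{BMS,DIL}. Here and below
\[
L=\log(1/\rho).
\]

\begin{lemma}\label{lem:normal}
Let $m\in\cW$ satisfy $E_\sigma(m)\le4\pi$ and $A(m)+\sigma D:T(m)=0$. Then there is $g=(y,\rho,\theta,\alpha)$ such that $u=g\cdot m$ satisfies
\begin{equation}\label{normal}
\rho\lesssim\sigma,\qquad\rho^2A(u)\lesssim\rho L,\qquad\|u-\Psi\|\lesssim\rho^{1/3},\qquad P(u-\Psi)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta^2=A(m)$. The hypotheses give $E_\sigma(m)=\frac12\|\nabla m\|_2^2-\delta^2$ and $\delta\lesssim\sigma\|\nabla m\|_2$. Hence $\|\nabla m\|_2^2-8\pi\le2\delta^2\lesssim\sigma^2$. By (K1), the map $u=m(y+\rho\,\cdot)$ has $\|\nabla(u-S\Psi)\|_2\lesssim\delta$ for suitable $y,\rho,S$.

By Poincar\'e's inequality on the sphere, $u-S\Psi=a+r$, where $a$ is constant, $|a|\le2$ and $\|r\|\lesssim\delta$. Since $|u|=1$, we have $2a\cdot S\Psi+|a|^2=O(|r|)$. Integrating against $wS\Psi$ gives $|a|\lesssim\delta$. So $\|u-S\Psi\|\lesssim\delta$. In particular $\|u_3\|_{L^2(B_1)}\ge c$. Since $\rho\|u_3\|_2=\delta$, it follows that $\rho\lesssim\delta\lesssim\sigma$.

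We have $\int|u_3||\nabla(u-S\Psi)|\lesssim\delta^2/\rho$. Splitting the integral at $|x|=1/\rho$, we also have $\int|u_3||\nabla\Psi|\lesssim L$. Thus
\[
\delta^2\lesssim\sigma\rho|T(u)|\lesssim\sigma\delta^2+\sigma\rho L,
\]
and so $\delta^2\lesssim\rho L$.

Now take means over $B_{1/\rho}$. The mean of $u_3$ is $O(\delta)$, that of $u-S\Psi$ is $O(\sqrt L\,\delta)$, and that of $S\Psi$ is $Se_1+O(\rho)$. Hence $|Se_1\cdot e_3|\lesssim\sqrt L\,\delta$. So $S$ is within $O(\sqrt L\,\delta)$ of a product $R_\theta S'$, with $S'$ a rotation about $e_1$. Such an $S'$ acts on $\Psi$ as a rotation of $x$. We have therefore found $g$ with $\|g\cdot m-\Psi\|\lesssim\sqrt L\,\delta\lesssim\rho^{1/3}$. Call this map $u$.

Finally, consider $h\mapsto(\langle h\cdot u-\Psi,Z_j\rangle)_{j\le4}$ for $h$ near the identity. Changing variables moves $h$ onto $wZ_j$. This shows that the map is $O(\|u-\Psi\|)$-close in $C^2$ to the one obtained for $u=\Psi$. The latter vanishes at the identity, and its differential there is, up to signs, the Gram matrix of $Z_0,\dots,Z_4$. The inverse function theorem gives a zero $h$ within $O(\rho^{1/3})$ of the identity. Then $h\cdot u$ satisfies \eqref{normal}.
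\end{proof}

By Lemma \ref{lem:poh}, this applies to every solution $m\in\cW$ with $E_\sigma(m)\le4\pi$. We say that $g\cdot m$ is in \emph{normal position}, with parameters $(\rho,X)$, and we usually denote it by $m$ again.

\section{Estimates away from the core}\label{sec:away}

When $D=X_d$, the energy and the degree are invariant under
\[
(\mathsf Sm)(x)=(m_1,-m_2,m_3)(-x_1,x_2).
\]
Let $\cW^{\mathsf S}$ be the set of $m\in\cW$ with $\mathsf Sm=m$. In normal position the image of the mirror axis passes at distance $o(1)$ from the origin. Indeed, $|\nabla m|^2$ is symmetric about that axis and is close to $w$ in $L^1$.

For a map $u:\R^2\to\Sp$ put $\mu_u=|\nabla(u-\Psi)|^2+\rho^2u_3^2$.

\begin{proposition}\label{prop:decay}
Let $m\in\cW$ solve $\ps$, with $E_\sigma(m)\le4\pi$. Assume that $m$ has a limit at infinity, or that it minimizes $E_\sigma$ in $\cW$, or that $D=X_d$ and it minimizes $E_\sigma$ in $\cW^{\mathsf S}$. Then $m$ has a limit at infinity. In normal position, $\|\nabla^2m\|_2\lesssim1$ and
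\begin{equation}\label{close}
\|m-\Psi\|_\infty+[\mu_m]\lesssim\rho^c .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $v=m-\Psi$. By \eqref{normal} and \eqref{tension}, (K3) applies on all discs of a fixed small radius. Summing over a cover gives $\|\nabla^2m\|_2\lesssim1$. Hence $\|\nabla v\|_4^2\lesssim\|\nabla v\|_2\|\nabla^2v\|_2\lesssim\rho^c$. By Morrey's inequality, $v$ oscillates by $O(\rho^c)$ on each unit disc. With \eqref{mean} this gives
\begin{equation}\label{inner}
|v|\lesssim\rho^c\quad\text{on }B_{4/\rho}.
\end{equation}
On any disc of radius $1/\rho$, the mean of $m_3$ is $O(\rho\|m_3\|_2)$ and that of $\Psi_3$ is $O(\rho)$. So \eqref{mean} also gives $|v_3|\lesssim\rho^c$ on all of $\R^2$.

Thus $|m_3|\lesssim\rho^c$ for $|x|\ge1/(2\rho)$. By \eqref{inner}, $m'$ has winding number zero on $|x|=1/\rho$. In this exterior region we can therefore write
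\[
m=(\cos\psi\cos\varphi,\;\cos\psi\sin\varphi,\;\sin\psi),\qquad|\psi|\lesssim\rho^c .
\]
There, the density $e=|\nabla m|^2+\rho^2m_3^2$ is comparable to $|\nabla\varphi|^2+|\nabla\psi|^2+\rho^2\psi^2$. It is also comparable to the density of $E_{\rho,X}$, because $\sigma$ is small. Put $I(R)=\int_{|x|>R}e$. By \eqref{normal}, $I(1/(2\rho))\lesssim\rho^c$.

\smallskip
\textbf{Step 2.} We claim that
\begin{equation}\label{hole}
I(2R)\lesssim I(R)-I(2R)\qquad\text{for }R\ge1/\rho .
\end{equation}
Let $\chi$ be radial, with $\chi=0$ on $B_R$, $\chi=1$ outside $B_{2R}$ and $|\nabla\chi|\lesssim1/R$. Let $\kappa=\varphi_{U_R}$.

Suppose first that $m$ is a minimizer. Outside $B_R$, replace $(\varphi,\psi)$ by
\[
\big(\kappa+(1-\chi)(\varphi-\kappa),\;(1-\chi)\psi\big).
\]
The new map has no energy outside $B_{2R}$. By Poincar\'e's inequality and $R^{-2}\le\rho^2$, its energy on $U_R$ is $O(\int_{U_R}e)$. Its degree is $-1$, since the two degrees are integers which differ by $O(I(R))$. Minimality gives \eqref{hole}. For a minimizer in $\cW^{\mathsf S}$ we centre all annuli at the point of the mirror axis nearest to the origin. The competitor is then symmetric, and the shift affects none of the estimates.

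Suppose now that $m$ has a limit at infinity, so that $\varphi$ is bounded. The interaction term depends on $\varphi$ itself, and we use exponential test functions as in \cite{LU}. Let $C_\varphi=\cosh(\varphi-\kappa)$, and test the equation with
\[
\eta=a\,\partial_\varphi m+b\,\partial_\psi m,\qquad a=\chi^2\sinh(\varphi-\kappa),\qquad b=\chi^2\psi\,C_\varphi .
\]
This is a bounded tangent field in $\cH$. We obtain
\begin{multline*}
\int\Big(\nabla\psi\cdot\nabla b+\cos^2\psi\,\nabla\varphi\cdot\nabla a+(2\rho^2-|\nabla\varphi|^2)\,b\sin\psi\cos\psi\Big)\\
\lesssim\sigma\rho\int\big(|b||\nabla m|+|\psi||\nabla\eta|\big).
\end{multline*}
Here $|\nabla\eta|\lesssim|\nabla a|+|\nabla b|+(|a|+|b|)|\nabla m|$. Expanding the derivatives and using $|\sinh s|\le|s|\cosh s$, we find
\[
\int\chi^2C_\varphi\,e\lesssim(\sigma+\rho^c)\int\chi^2C_\varphi\,e+\int\chi|\nabla\chi|\,C_\varphi\sqrt e\,\big(|\varphi-\kappa|+|\psi|\big).
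\]
After absorption,
\[
I(2R)\lesssim R^{-2}\int_{U_R}C_\varphi\big(|\varphi-\kappa|^2+\psi^2\big).
\]
The mean of $C_\varphi^2$ on $U_R$ is bounded, by Trudinger's inequality. By the Cauchy--Schwarz and Sobolev--Poincar\'e inequalities, the right side is at most a constant times $\int_{U_R}(|\nabla\varphi|^2+|\nabla\psi|^2+R^{-2}\psi^2)$. This proves \eqref{hole}.

\smallskip
\textbf{Step 3.} As in the hole-filling method \cite{Wid}, \eqref{hole} means that $I(2R)\le(1-c)I(R)$. Hence $I(R)\lesssim\rho^c(\rho R)^{-c}$ for $R\ge1/(2\rho)$. Summing over the annuli $U_R$ with $R=2^k/\rho$, and using \eqref{normal} on $B_{1/\rho}$, we get $\int\mu_m\log(2+|x|)\lesssim L\rho^c$. Step 1 gives $\|\mu_m\|_2\lesssim\rho^c$. So $[\mu_m]\lesssim\rho^c$.

For $y\in U_R$, interpolation gives $\|\nabla m\|_{L^4(B_1(y))}\lesssim I(R/2)^{1/4}$. By Morrey's inequality, \eqref{mean} and Poincar\'e's inequality,
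\[
|m(y)-m_{U_R}|+|m_{U_R}-m_{U_{2R}}|\lesssim I(R/2)^{1/4}+\sqrt{I(R)\log R}.
\]
The sum of the right side over $R=2^k/\rho$, $k\ge0$, is $O(\rho^c)$. Therefore $m$ has a limit at infinity and oscillates by $O(\rho^c)$ outside $B_{1/\rho}$. Together with \eqref{inner}, this proves \eqref{close}.
\end{proof}

\section{Estimate of the difference of two solutions}\label{sec:diff}

On $\cH$ we use the norm
\[
N(\xi)^2=\rho^2\|\xi_3\|_2^2+\int\omega|\nabla\xi|^2+\frac1L\langle\xi,\xi\rangle,\qquad\omega(x)=\min\Big\{1,\frac{1+|x|}L\Big\}.
\]
Comparable values of $\rho$ give uniformly equivalent norms. Note that
\begin{equation}\label{Nfacts}
\|\xi\|^2\le L\,N(\xi)^2,\qquad\|\nabla\xi\|_{L^2(|x|>L)}\le N(\xi),\qquad\|\xi\|_{L^2(B_L)}\lesssim L^2\|\xi\| .
\end{equation}

We also need a truncation of $\Psi$. With $z=x/|x|^2$ we have $\Psi=(1-|z|^2,2z)/(1+|z|^2)$. Define $\Psi_\rho$ by replacing $z$ with $\chi(\rho x)z$, where $\chi$ is a radial cut-off equal to $1$ on $B_1$ and supported in $B_2$. Then $\Psi_\rho=\Psi$ on $B_{1/\rho}$ and $\Psi_\rho=e_1$ outside $B_{2/\rho}$. Its third component $\Psi_{\rho,3}$ is odd, and
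\[
|\Psi_{\rho,3}|\lesssim\frac1{1+|x|},\qquad|\nabla\Psi_\rho|\lesssim\frac1{1+|x|^2},\qquad\|\Psi_\rho-\Psi\|_\infty+\|\nabla(\Psi_\rho-\Psi)\|_2\lesssim\rho .
\]
The map $\Psi_\rho$ lies in $\cW^{\mathsf S}$ and satisfies \eqref{close}. Since $\int\Psi_3\partial_2\Psi_1=\int8x_2^2(1+|x|^2)^{-3}=2\pi$, while the other entries of $T(\Psi)$ vanish by parity,
\begin{equation}\label{trunc}
\begin{gathered}
\tfrac12\|\nabla\Psi_\rho\|_2^2=4\pi+O(\rho^2),\qquad A(\Psi_\rho)=4\pi L+O(1),\\
T(\Psi_\rho)=2\pi\,e_1\otimes e_2+O(\rho).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:bil}
For $\xi,\zeta\in\cH$,
\begin{gather}
|\Gamma(\xi,\zeta)|\lesssim\rho^{-1}N(\xi)N(\zeta),\label{b1}\\
|\Gamma(\Psi_\rho,\xi)|\lesssim L^2N(\xi),\qquad\Big|\int\Psi_{\rho,3}\,\xi_3\Big|\lesssim\rho^{-1}N(\xi).\label{b2}
\end{gather}
If $u:\R^2\to\Sp$ satisfies \eqref{close}, then
\begin{equation}\label{b3}
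\big|\Lambda_u[\xi\cdot\zeta]-\langle\xi,\zeta\rangle\big|\lesssim\rho^cN(\xi)N(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{b1}, split the integrals at $|x|=L$ and use \eqref{Nfacts}.

Next, $\int|\Psi_{\rho,3}||\nabla\xi|\lesssim\sqrt L\,\|\xi\|$. The function $V=|\nabla\Psi_\rho|$ has $\|V\|_1\lesssim L$ and $[V]\lesssim L^2$. So \eqref{hardy} gives $\int V|\xi|\lesssim L^{3/2}\|\xi\|$, and the first estimate in \eqref{b2} follows.

On an annulus $U_r$ with $r\ge L$, the function $\Psi_{\rho,3}$ has mean zero and bounded $L^2$ norm. By Poincar\'e's inequality, $U_r$ contributes $O(rN(\xi))$ to $\int\Psi_{\rho,3}\xi_3$. The sum over $r=2^kL\le2/\rho$ is $O(\rho^{-1}N(\xi))$. The disc $B_L$ contributes $O(L^4N(\xi))$. This proves the second estimate in \eqref{b2}.

Finally, the left side of \eqref{b3} is at most a constant times
\[
\int\big(\mu_u+\sqrt{\mu_uw}\,\big)|\xi||\zeta|+\int\sqrt{\mu_u}\,\big(|\xi||\nabla\zeta|+|\zeta||\nabla\xi|\big).
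\]
By \eqref{hardy} and \eqref{close} this is $O(\rho^c\|\xi\|\|\zeta\|)$. The factor $L$ from \eqref{Nfacts} is absorbed by decreasing $c$.
\end{proof}

\begin{lemma}\label{lem:coer}
Let $u_1,u_2:\R^2\to\Sp$ satisfy \eqref{close}, and let $\xi\in\cH$ satisfy $\xi\cdot(u_1+u_2)=0$. Then
\[
\cB(\xi,\xi)-\langle\xi,\xi\rangle\ge c\,N(\xi)^2-O\big(P(\xi)^2\big).
\]
\end{lemma}

\begin{proof}
We have $\xi\cdot\Psi=\xi\cdot(\Psi-\frac12(u_1+u_2))$. By \eqref{close} and \eqref{hardy}, $\|(\xi\cdot\Psi)\Psi\|\lesssim\rho^c\|\xi\|$. Apply (K2) to $\xi-(\xi\cdot\Psi)\Psi$ and use \eqref{b1}. We obtain a Jacobi field $Z$ such that, with $M^2=\|\xi-Z\|^2+\rho^2\|\xi_3\|_2^2$,
\begin{equation}\label{c1}
\cB(\xi,\xi)-\langle\xi,\xi\rangle\ge cM^2-O(\sigma+\rho^c)N(\xi)^2 .
\end{equation}
Jacobi fields satisfy $(1+|x|)|Z-Z(\infty)|+(1+|x|^2)|\nabla Z|\lesssim\|Z\|$. Taking means over $B_{1/\rho}$, we get
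\[
|Z(\infty)\cdot e_3|\lesssim\rho\|\xi_3\|_2+\sqrt L\,\|\xi-Z\|+\rho\|Z\| .
\]
A Jacobi field with $Z(\infty)\cdot e_3=0$ lies in the span of $Z_0,\dots,Z_4$. Hence, by equivalence of norms in finite dimension, $\|Z\|\lesssim|Z(\infty)\cdot e_3|+P(Z)$. Since $P(Z)\lesssim P(\xi)+M$, we conclude that $\|Z\|^2\lesssim LM^2+P(\xi)^2$.

On the other hand, $\int\omega|\nabla Z|^2\lesssim\|Z\|^2/L$. Therefore
\[
N(\xi)^2\lesssim M^2+\|Z\|^2/L\lesssim M^2+P(\xi)^2 .
\]
Inserting this in \eqref{c1} proves the lemma.
\end{proof}

We first apply the lemma to the difference between a bimeron and $\Psi_\rho$.

\begin{proposition}\label{prop:sharp}
Let $m$ be a bimeron in normal position, with parameters $(\rho,X)$. There is $d\in\{d_1,d_2\}$ such that
\begin{gather}
N(m-\Psi_\rho)\lesssim\rho,\qquad A(m)=4\pi L+O(1),\label{s1}\\
T(m)=2\pi\,e_1\otimes e_2+O(\rho L^4),\qquad X=X_d+O(\rho L^4),\label{s2}\\
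\sigma d=2\rho L+O(\rho),\qquad E_{\rho,X}(m)=4\pi-4\pi\rho^2L+O(\rho^2).\label{s3}
\end{gather}
\end{proposition}

\begin{proof}
Let $\zeta=m-\Psi_\rho$. Then $m\cdot\zeta=-\Psi_\rho\cdot\zeta=\frac12|\zeta|^2$ and $P(\zeta)\lesssim\rho$. By \eqref{weak}, $\cB(m,\zeta)=\frac12\Lambda_m[|\zeta|^2]$. We have $-\Delta\Psi=w\Psi$, and $\Psi_\rho-\Psi$ is supported where $\omega=1$. Hence
\[
\int\nabla\Psi_\rho:\nabla\zeta=\langle\Psi,\zeta\rangle+O(\rho N(\zeta))=-\tfrac12\langle\zeta,\zeta\rangle+O(\rho N(\zeta)).
\]
The other two terms of $\cB(\Psi_\rho,\zeta)$ are bounded by \eqref{b2}. Subtracting, and using \eqref{b3}, we find
\begin{equation}\label{s4}
\big|\cB(\zeta,\zeta)-\langle\zeta,\zeta\rangle\big|\lesssim\rho(1+\sigma L^2)N(\zeta)+\rho^cN(\zeta)^2 .
\end{equation}
Lemma \ref{lem:coer} gives $N(\zeta)\lesssim\rho(1+\sigma L^2)$. By \eqref{trunc}, \eqref{b1} and \eqref{b2}, we get the expansion of $T(m)$ in \eqref{s2}, and
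\[
A(m)=4\pi L+O\big((1+\sigma L^2)^2\big).
\]
Now \eqref{P2} yields $|X_{11}|+|X_{22}|\lesssim\rho L^4$. So $X=\pm X_d+O(\rho L^4)$ for some $d$, and \eqref{P1} becomes
\[
\rho A(m)=2\pi\sigma\big(\pm d+O(\rho L^4)\big).
\]
The sign must be $+$. Moreover $\sigma\lesssim\rho L+\rho\sigma^2L^4$, which forces $\sigma\lesssim\rho L$. Thus $\sigma L^2\le1$. This proves \eqref{s1}, \eqref{s2} and the first part of \eqref{s3}.

Finally, by \eqref{s4} and \eqref{b3},
\[
E_{\rho,X}(\Psi_\rho)-E_{\rho,X}(m)=\tfrac12\big(\cB(\zeta,\zeta)-\Lambda_m[|\zeta|^2]\big)=O(\rho^2).
\]
The expansion of the energy then follows from \eqref{trunc}.
\end{proof}

We call $d$ the \emph{type} of the bimeron. By \eqref{s3}, $\rho=(\frac d2+o(1))\sigma/|\log\sigma|$, and the energy has the expansion stated in Theorem \ref{th1}. By \eqref{close}, the original map satisfies
\[
|D^Tm_\infty'|=|X^Te_1|+o(1)=d+o(1).
\]
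In particular the type does not depend on the choice of normal position.

From \eqref{s1}, \eqref{b1} and \eqref{b2} we see that a bimeron in normal position satisfies
\begin{equation}\label{bm}
|\Gamma(m,\xi)|\lesssim L^2N(\xi),\qquad\Big|\int m_3\xi_3\Big|\lesssim\rho^{-1}N(\xi)\qquad(\xi\in\cH).
\end{equation}

\begin{lemma}\label{lem:diff}
Let $m$ be a bimeron in normal position, with parameters $(\rho,X)$. Let $\tilde m\in\cW$ be a critical point of $E_{\tilde\rho,\tilde X}$ which satisfies \eqref{close}, where $\frac12\le\tilde\rho/\rho\le2$ and $\tilde X\in\cO$. Then
\[
N(\tilde m-m)\lesssim P(\tilde m-m)+\rho s,\qquad s:=\frac{|\tilde\rho-\rho|}\rho+|\tilde X-X| .
\]
\end{lemma}

\begin{proof}
Let $\xi=\tilde m-m$, and let $\tilde\cB$, $\tilde\Lambda$ refer to $(\tilde\rho,\tilde X)$. Test \eqref{weak} with $\xi$ for both maps and subtract:
\[
\tilde\cB(\xi,\xi)-\tfrac12\big(\tilde\Lambda_{\tilde m}+\Lambda_m\big)[|\xi|^2]=(\cB-\tilde\cB)(m,\xi).
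\]
By \eqref{bm}, the right side is $O(s(\sigma\rho L^2+\rho)N(\xi))=O(\rho sN(\xi))$. Since $\xi\cdot(\tilde m+m)=0$, Lemma \ref{lem:coer} and \eqref{b3} bound the left side from below by $cN(\xi)^2-O(P(\xi)^2)$.
\end{proof}

\section{Comparison of the Pohozaev identities}\label{sec:poh}

\begin{proposition}\label{prop:uniq}
Two bimerons of the same type lie on the same $G_D$-orbit.
\end{proposition}

\begin{proof}
Put them in normal position, as $m$ and $\tilde m$, with parameters $(\rho,X)$ and $(\tilde\rho,\tilde X)$. By \eqref{s2} and \eqref{s3}, $\tilde\rho/\rho=1+o(1)$, and both matrices are close to $X_d$. Also $P(\tilde m-m)=0$. Let $s$ be as in Lemma \ref{lem:diff}, and suppose that $s>0$. Consider the normalized differences
\[
\xi=\frac{\tilde m-m}s,\qquad t=\frac{\tilde\rho-\rho}{\rho s},\qquad Y=\frac{\tilde X-X}s,\qquad|t|+|Y|=1 .
\]
Lemma \ref{lem:diff} gives $N(\xi)\lesssim\rho$. With $\bar m=\frac12(m+\tilde m)$, \eqref{bm} yields
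\begin{equation}\label{u1}
\frac{T(\tilde m)-T(m)}s=\Gamma(\bar m,\xi)=O(\rho L^2),\qquad\frac{A(\tilde m)-A(m)}s=2\int\bar m_3\xi_3=O(1).
\end{equation}
Subtract the identities \eqref{P2} for the two solutions and divide by $s$:
\[
(JY):T(\tilde m)=-(JX):\Gamma(\bar m,\xi),\qquad(YJ):T(\tilde m)=-(XJ):\Gamma(\bar m,\xi).
\]
By \eqref{s2} and \eqref{u1}, $|Y_{11}|+|Y_{22}|\lesssim\rho L^4$. Then \eqref{orbit} gives $|Y|\lesssim\rho L^4$.

In the same way, \eqref{P1} gives
\[
t\,A(\tilde m)+2\int\bar m_3\xi_3=-\frac\sigma\rho\big(Y:T(\tilde m)+X:\Gamma(\bar m,\xi)\big).
\]
The right side is $O(\rho L^5)$, because $\sigma/\rho\lesssim L$. The second term on the left is $O(1)$, while $A(\tilde m)=4\pi L+O(1)$. So $|t|\lesssim1/L$. This contradicts $|t|+|Y|=1$.

Hence $s=0$, and Lemma \ref{lem:diff} gives $\tilde m=m$. The original maps therefore differ by a transformation \eqref{action} which has scale $1$ and fixes $D$, that is, by an element of $G_D$.
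\end{proof}

It remains to show that each type occurs. For $D=J$, the existence of a minimizer in $\cW$ is part of Theorem A.

\begin{lemma}\label{lem:exist}
The infimum of $E_\sigma$ on $\cW$ is attained, and every minimizer is a bimeron. If $D=X_d$, then $\cW^{\mathsf S}$ contains a bimeron of type $d$.
\end{lemma}

\begin{proof}
Rotating the plane and the sphere, we may assume that $D=X_d$ in both statements. Let $\mathcal C$ be $\cW$ or $\cW^{\mathsf S}$, and fix a small $\sigma$. By \eqref{trunc}, as $r\to0$,
\[
E_\sigma\big(\Psi_r(\cdot/r)\big)=4\pi-4\pi\sigma dr+O(r^2|\log r|).
\]
So there is a minimizing sequence $m_n\in\mathcal C$ with $E_\sigma(m_n)\le4\pi-\beta$, for some $\beta>0$. Since $\|\nabla m_n\|_2^2\ge8\pi$, we have $D:T(m_n)<0$. After minimizing over dilations, we may assume that $A(m_n)+\sigma D:T(m_n)=0$. Then $A(m_n)\ge\beta$.

Lemma \ref{lem:normal} provides $g_n=(y_n,\rho_n,\theta_n,\alpha_n)$ with $\beta\lesssim\rho_n|\log\rho_n|$ and $\rho_n\lesssim\sigma$. After translations, $y_n$ is bounded. In the symmetric case translations along the axis suffice, by the observation at the start of Section \ref{sec:away}. Along a subsequence, $g_n\to g$, and $m_n\to m$ weakly in $\cH$ and almost everywhere. Moreover $\|g\cdot m-\Psi\|\lesssim\sigma^{1/3}$. The integral defining the degree gives $|\deg m+1|\lesssim\|g\cdot m-\Psi\|$, so $m\in\mathcal C$. As $E_\sigma$ is a continuous non-negative quadratic form on $\cH$, it is weakly lower semicontinuous. Thus $m$ is a minimizer in $\mathcal C$.

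Any such minimizer solves $\ps$. In the symmetric case this holds because, for a tangent field $v$, the variation $v+\mathsf Sv$ is admissible and $\cB(m,\mathsf Sv)=\cB(m,v)$. By Proposition \ref{prop:decay}, $m$ is a bimeron. If $m\in\cW^{\mathsf S}$, then $m_2=0$ on the axis. So $m_\infty=\pm e_1$ and $|D^Tm'_\infty|=d$, which means that the type is $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Proposition \ref{prop:sharp}, every bimeron has a type $d\in\{d_1,d_2\}$ and satisfies the stated expansions. The group $G_D$ maps bimerons to bimerons and preserves the type. By Lemma \ref{lem:exist}, applied after rotations which bring $D$ to $X_d$, each type occurs. By Proposition \ref{prop:uniq}, each type is a single orbit $\cM_d$. Minimizers exist and are bimerons. If $d_1>d_2$, the energy is lower on $\cM_{d_1}$ than on $\cM_{d_2}$. So the set of minimizers is $\cM_{d_1}$.
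\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Every element of $\cM_d$ is obtained by rotations and a translation from a map in $\cW^{\mathsf S}$ with $m_\infty=\pm e_1$. This gives the mirror symmetry.

In normal position, the $H^2$ bound of Proposition \ref{prop:decay} and \eqref{tension} bound $m$ in $W^{2,4}_{\rm loc}$. So $m\to\Psi$ uniformly and in $C^1_{\rm loc}$ as $\sigma\to0$. The map $\Psi'$ vanishes only at $(0,\pm1)$, where $\Psi_3=\pm1$ and $\det\nabla\Psi'=\mp1$, and $|\Psi'|\to1$ at infinity. Hence $m'$ has exactly two zeros, with the stated signs. In the original variables their distance is $(2+o(1))\rho$. The mirror symmetry preserves $m_3$, so it fixes each of them.
\end{proof}

\section{Proof of the non-degeneracy theorem}\label{sec:nondeg}

Let $m$ be a bimeron of type $d$ in normal position, and let $\cT=\{\zeta\in\cH:\zeta\cdot m=0\}$. The second variation is
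\[
\cQ(\zeta,v)=\cB(\zeta,v)-\Lambda_m[\zeta\cdot v],\qquad\zeta,v\in\cT .
\]
By \eqref{b3} it is continuous on $\cT$. Bounded fields with compact support are dense in $\cT$: first truncate $|v|$, then multiply by the cut-offs $\chi_n$ of Section \ref{sec:prelim}. So the kernel of $\cQ$ consists of the weak solutions in $\cT$ of the linearized equation. By Lemma \ref{lem:coer} and \eqref{b3},
\begin{equation}\label{n1}
\cQ(\xi,\xi)\ge cN(\xi)^2\qquad\text{on }\cT_0:=\{\xi\in\cT:P(\xi)=0\}.
\end{equation}

\medskip
\noindent\textbf{Step 1.} For $\gamma=(y,t,\theta,\alpha)\in\R^5$ put
\[
Y_\gamma=(y+tx+\alpha Jx)\cdot\nabla m-\theta\,e_3\times m,\qquad\dot X=-\theta JX+\alpha XJ .
\]
The maps $m_\varepsilon=(\varepsilon y,e^{\varepsilon t},\varepsilon\theta,\varepsilon\alpha)\cdot m$ are critical points for the parameters $(e^{\varepsilon t}\rho,R_{\varepsilon\theta}^TXR_{\varepsilon\alpha})$. For small $\varepsilon$ they satisfy \eqref{close}, and $P(m_\varepsilon-m)=O(|\varepsilon\gamma|)$. By Lemma \ref{lem:diff}, $(m_\varepsilon-m)/\varepsilon$ is bounded in $\cH$. Hence it converges weakly to $Y_\gamma$, and $Y_\gamma\in\cT$.

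Differentiate \eqref{weak} for $m_\varepsilon$ at $\varepsilon=0$, with a bounded $v\in\cT$ of compact support. This is allowed because $m\in H^2_{\rm loc}$. By density,
\begin{equation}\label{n2}
\cQ(Y_\gamma,v)=-2\sigma\rho\,(tX+\dot X):\Gamma(m,v)-4\rho^2t\int m_3v_3\qquad(v\in\cT).
\end{equation}
For $v$ in the kernel of $\cQ$, these relations are the linearized Pohozaev identities. By \eqref{bm},
\begin{equation}\label{n3}
|\cQ(Y_\gamma,v)|\lesssim\rho\,|\gamma|\,N(v).
\end{equation}
Since $\|m-\Psi\|$ is small, integration by parts shows that the linear map $\gamma\mapsto(\langle Y_\gamma,Z_j\rangle)_{j\le4}$ is close to the invertible one obtained for $m=\Psi$. So $\gamma\mapsto Y_\gamma$ is injective, and $\cT=\cT_0\oplus\{Y_\gamma:\gamma\in\R^5\}$.

\medskip
\noindent\textbf{Step 2.} We compute $\cQ(Y_\gamma,Y_\gamma)$. Write $T=T(m)$, $A=A(m)$ and $\dot T=-\theta JT+\alpha TJ$. Differentiating \eqref{transf} gives
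\[
\Gamma(m,Y_\gamma)=-tT+\dot T,\qquad\int m_3\,(Y_\gamma)_3=-tA .
\]
By \eqref{P2}, $\dot X:T=X:\dot T=0$. Then \eqref{n2} and \eqref{P1} give
\[
\cQ(Y_\gamma,Y_\gamma)=2\rho^2A\,t^2-2\sigma\rho\,\dot X:\dot T .
\]
By \eqref{s2}, up to errors $O(\rho L^4|\gamma|)$,
\[
\dot X=\operatorname{diag}(\theta d'-\alpha d,\;\theta d-\alpha d'),\qquad\dot T=2\pi\operatorname{diag}(\alpha,-\theta).
\]
Using \eqref{s1} and \eqref{s3}, we arrive at
\begin{equation}\label{n4}
\cQ(Y_\gamma,Y_\gamma)=8\pi\rho^2L\Big(t^2+\theta^2-2\frac{d'}d\,\theta\alpha+\alpha^2\Big)+O(\rho^2|\gamma|^2).
\end{equation}

\medskip
\noindent\textbf{Step 3.} Let $\mathfrak g_0=\{\gamma:t=0,\ \dot X=0\}$. The fields $Y_\gamma$ with $\gamma\in\mathfrak g_0$ form the tangent space to the orbit of $m$. By \eqref{n2} they belong to the kernel of $\cQ$. If $d_1>d_2$, then $\mathfrak g_0$ consists of the translations, and we put $\mathfrak g_1=\{y=0\}$. If $d_1=d_2$, then $JX=\pm XJ$, so $\mathfrak g_0$ has dimension three, and we put $\mathfrak g_1=\{y=0,\ \alpha=0\}$. In both cases $\R^5=\mathfrak g_0\oplus\mathfrak g_1$.

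Let $\gamma\in\mathfrak g_1$. By \eqref{n1}, \eqref{n3} and the Lax--Milgram lemma, there is a unique $\xi_\gamma\in\cT_0$ such that $\hat Y_\gamma=Y_\gamma+\xi_\gamma$ is $\cQ$-orthogonal to $\cT_0$. It satisfies $N(\xi_\gamma)\lesssim\rho|\gamma|$. Hence
\[
\cQ(\hat Y_\gamma,\hat Y_\gamma)=\cQ(Y_\gamma,Y_\gamma)+\cQ(Y_\gamma,\xi_\gamma)=\cQ(Y_\gamma,Y_\gamma)+O(\rho^2|\gamma|^2),
\]
and \eqref{n4} holds for $\hat Y_\gamma$ as well. We have obtained the $\cQ$-orthogonal decomposition
\[
\cT=\cT_0\oplus\{Y_\gamma:\gamma\in\mathfrak g_0\}\oplus\{\hat Y_\gamma:\gamma\in\mathfrak g_1\}.
\]
The form $\cQ$ is positive definite on the first summand and zero on the second. On the third, since $L\to\infty$, its signature is that of the quadratic form in parentheses in \eqref{n4}, restricted to $\mathfrak g_1$. That form is $t^2+\theta^2$ if $d_1=d_2$. It is positive definite if $d=d_1>d_2=|d'|$. It is non-degenerate with exactly one negative direction if $d=d_2<d_1=|d'|$. This proves Theorem \ref{th2}. \qed

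\end{document}
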